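\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\Large\textsc{A Short Proof of the One-Boson Scattering Formula\\
in the massive Spin-Boson Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

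\begin{abstract}
In the massive Spin-Boson model, the one-boson transition matrix is given to
leading order in the coupling constant $g$ by a Lorentzian centered at the
resonance. Ballesteros, Deckert, Faupin and H\"anle derived a formula of this
kind, with a remainder of order $g^{7/3}|\log g|$, from Mourre theory and the
Feshbach-Schur map. We give an elementary proof, which uses no spectral
information beyond the ground state. It yields a remainder of order $g^4$ and
does not exclude the threshold energies. The formula as printed has a wrong sign
and lacks a Jacobian; we correct both and show that the corrections are
necessary. A second, independent estimate covers wave packets as narrow as the
resonance.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A two-level atom coupled linearly to a quantized scalar field, known as the
Spin-Boson model, is among the simplest systems in which an excited state becomes
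unstable. The coupling moves the lower atomic level $e_0=0$ to a ground state
energy $\lambda_0$ and the upper level $e_1$ to a resonance. A boson scattered
off the atom should detect the resonance as a peak in the cross section. For
Schr\"odinger operators, the link between resonances and scattering amplitudes
goes back to Simon \cite{simon}. For the massless Spin-Boson model it was
established by Ballesteros, Deckert and H\"anle \cite{bdh1,bdh2} by complex
dilation. Earlier, Bach, Fr\"ohlich and Pizzo \cite{bfp} had expanded the
Rayleigh scattering amplitudes of the Pauli-Fierz model in the coupling constant.

The massive model is the subject of \cite{bdfh}. The main result there,
\cite[Theorem 2.2]{bdfh}, approximates the one-boson transition matrix by an
explicit Lorentzian. Its proof reduces the problem to the correlation function
\begin{align}
\label{eq:c}
c(t):=\big\langle \sigma_1\Psi, e^{-it(H-\lambda_0)}\sigma_1\Psi\big\rangle ,
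\end{align}
where $H$ is the Hamiltonian, $\Psi$ the normalized ground state and $\sigma_1$
the spin flip. This function is then controlled for all times by a Mourre
estimate, a limiting absorption principle that is H\"older continuous in the
energy and the coupling, and a Feshbach-Schur map.

We keep the reduction to $c(t)$, which we prove from the definitions, and remove
all of the spectral analysis. The reason this is possible is that $c(t)$ enters
the transition matrix only through an integral against a Schwartz function of $t$
that does not depend on $g$. An error that grows polynomially in $t$ is therefore
harmless, and a Taylor expansion in $t$ is enough.

One point should be made at the outset. As printed, the formula of \cite{bdfh}
has the wrong overall sign and omits the Jacobian of the massive dispersion
relation, so that the literal statement is false. We prove the theorem with these
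two factors corrected, with a smaller remainder and under weaker hypotheses. The
discrepancy is documented in Remark~\ref{rem:correction}. All references to
\cite{bdfh} are to the arXiv text.

The plan is as follows. Sections~\ref{sec:model}--\ref{sec:scattering} introduce
the model, its ground state and the transition matrix. The scattering formula,
Theorem~\ref{thm:main}, is stated in Section~\ref{sec:main} and proven in
Sections~\ref{sec:technical} and \ref{sec:proof}. Section~\ref{sec:uniform} is a
supplement on narrow wave packets and is not used in that proof.

\subsection{Definition of the Spin-Boson model}
\label{sec:model}

Let $\mathfrak h:=L^2(\R^3)$ and let $\mathcal F[\mathfrak h]$ be the bosonic Fock
space, with vacuum $\Omega$, number operator $N$, and annihilation and creation
operators satisfying $[a(v),a(v')^*]=\langle v,v'\rangle$. Inner products are
linear in the second argument. We fix $0<m<e_1$ and $\Lambda>0$ and put
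\begin{align}
\label{eq:f}
\omega(k):=\sqrt{k^2+m^2},\qquad f(k):=e^{-k^2/\Lambda^2}\omega(k)^{-1/2}.
\end{align}
Both functions are radial, and we also write them as functions of $r=|k|$. Let
$\varphi_0,\varphi_1$ be an orthonormal basis of $\C^2$, let $P_1$ project onto
$\varphi_1$, and let $\sigma_1$ exchange $\varphi_0$ and $\varphi_1$. On
$\mathcal H:=\C^2\otimes\mathcal F[\mathfrak h]$ we consider
\begin{align}
H:=H_0+gV,\qquad H_0:=e_1P_1+H_f,\qquad V:=\sigma_1\big(a(f)+a(f)^*\big),
\end{align}
where $H_f:=\dd\Gamma(\omega)$ and $g>0$. We recall that $mN\le H_f$ and that
\begin{align}
\label{eq:standard}
\norm{a(v)\psi},\ \norm{a(v)^*\psi}\le\norm{v}\,\big\|(N+1)^{1/2}\psi\big\| .
\end{align}
In particular, $V$ is infinitesimally $H_0$-bounded and $H$ is self-adjoint on
$\mathcal D(H_0)$. For $v\in\mathcal D(\omega)$, the commutation relations give
\begin{align}
\label{eq:comm}
[H,a(v)^*]=a(\omega v)^*+g\langle f,v\rangle\sigma_1
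\end{align}
as quadratic forms on $\mathcal D(H_0)$.

Throughout, $g$ is sufficiently small. Constants $C$, and those implied by
$O(\cdot)$, depend only on $m$, $e_1$ and $\Lambda$.

\subsection{Ground state}
\label{sec:gs}

The spectrum of $H_0$ is $\{0\}\cup[m,\infty)$, and $0$ is a simple eigenvalue
with eigenvector $\Phi_0:=\varphi_0\otimes\Omega$. Regular perturbation theory
\cite[Section XII.2]{rs4} thus shows that $\lambda_0:=\inf\sigma(H)$ is a simple
isolated eigenvalue, and that $\lambda_0$ and its eigenprojection are analytic in
$g$ near $0$. As in \cite{bdfh}, $\Psi_{\lambda_0}$ denotes the projection of
$\Phi_0$ onto the eigenspace. We set
$\Psi:=\Psi_{\lambda_0}/\norm{\Psi_{\lambda_0}}$. Then
$\Psi_{\lambda_0}=\Phi_0+O(g)$ and
$\norm{\Psi_{\lambda_0}}^2=1-\norm{\Phi_0-\Psi_{\lambda_0}}^2$. Since
$\langle\Phi_0,V\Phi_0\rangle=0$ and $P_1\Phi_0=0$, we obtain
\begin{align}
\label{eq:gs}
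\lambda_0=O(g^2),\qquad \norm{P_1\Psi}=O(g),\qquad
\norm{\Psi_{\lambda_0}}^{-2}=1+O(g^2).
\end{align}
We abbreviate $L:=H-\lambda_0$ and $u:=\sigma_1\Psi$, so that $\norm u=1$ and
$c(t)=\langle u,e^{-itL}u\rangle$.

\subsection{Scattering theory}
\label{sec:scattering}

\begin{definition}[Transition matrix]
Let $\mathfrak h_0:=C_c^\infty(\R^3\setminus\{0\})$. For $v\in\mathfrak h$ put
\begin{align}
v_t:=e^{-it\omega}v,\qquad a_t(v):=e^{itH}a(v_t)e^{-itH}.
\end{align}
For $h\in\mathfrak h_0$, let $a_\pm(h)$ be the strong limit of $a_t(h)$ as
$t\to\pm\infty$, on the vectors where it exists, and let $a_\pm(h)^*$ be its
adjoint. The transition matrix coefficients are
\begin{align}
\label{eq:T}
T(h,l):=\big\langle a_+(h)^*\Psi,a_-(l)^*\Psi\big\rangle-\langle h,l\rangle,
\qquad h,l\in\mathfrak h_0 .
\end{align}
\end{definition}
This is the definition used in \cite{bdfh}. That it makes sense is part of
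Lemma~\ref{lem:cook} below.

\section{Main result}
\label{sec:main}

We first introduce the quantities that appear in the formula.

\begin{definition}
For $h,l\in\mathfrak h_0$ we define, in spherical coordinates $k=(r,\Sigma)$,
\begin{align}
\label{eq:G}
G(r)&:=r^3\omega(r)f(r)^2\int\dd\Sigma\,\dd\Sigma'\,
\overline{h(r,\Sigma)}\,l(r,\Sigma'),\\
\label{eq:zeta}
\zeta(t)&:=\int_0^\infty\dd r\,G(r)e^{it\omega(r)} .
\end{align}
Furthermore, we set
\begin{align}
\label{eq:Gamma}
\Gamma_{-0}:=\lim_{\epsilon\downarrow0}\int\dd^3k\,
\frac{f(k)^2}{\omega(k)-e_1-i\epsilon},\qquad
\mu:=e_1-g^2\Gamma_{-0}-\lambda_0 .
\end{align}
\end{definition}
The function $\zeta$ does not depend on $g$. It is a Schwartz function, because
$G\in C_c^\infty((0,\infty))$ and $\omega'>0$ on $(0,\infty)$. The number
$\Gamma_{-0}$ is the one of \cite{bdfh}. By the Sokhotski-Plemelj formula the
limit exists, and
\begin{align}
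\Im\Gamma_{-0}=4\pi^2e_1r_1f(r_1)^2>0,\qquad r_1:=\sqrt{e_1^2-m^2}.
\end{align}

\begin{theorem}[Scattering formula]
\label{thm:main}
For sufficiently small $g>0$ and all $h,l\in\mathfrak h_0$, we have
$T(h,l)=T_P(h,l)+R(h,l)$, where
\begin{align}
\label{eq:TP}
T_P(h,l):=-4\pi ig^2\norm{\Psi_{\lambda_0}}^{-2}\int_0^\infty\dd r\,
\frac{G(r)\,\Re\mu}{(\omega(r)-\mu)(\omega(r)+\overline\mu)}
\end{align}
and
\begin{align}
\label{eq:R}
|R(h,l)|\le Cg^4\int_0^\infty\dd t\,(1+t^2)|\zeta(t)| .
\end{align}
In particular, $|R(h,l)|\le C(h,l)\,g^2g^{1/3}|\log g|$ with $C(h,l)$ independent
of $g$.
\end{theorem}
The assumption $e_1\notin m\N$ of \cite{bdfh} is not needed. Written as an
integral kernel, \eqref{eq:TP} reads
\begin{align}
T_P(k,k')=-4\pi ig^2\norm{\Psi_{\lambda_0}}^{-2}f(k)f(k')\,
\frac{\delta(\omega(k)-\omega(k'))\,\Re\mu}
{(\omega(k)-\mu)(\omega(k)+\overline\mu)} .
\end{align}

\begin{remark}[The two corrections]
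\label{rem:correction}
The principal term printed in \cite{bdfh}, which we call $T_P'$, has $+4\pi i$ in
place of $-4\pi i$ in \eqref{eq:TP}, and $r^4$ in place of $r^3\omega(r)$ in
\eqref{eq:G}. The sign is lost in the second display of \cite[Section 4]{bdfh},
where $(ig)^2$ becomes $g^2$. The factor $\omega(r)/r=1/\omega'(r)$ is lost in
\cite[Section 1.3]{bdfh}, where a formula is carried over from the massless case,
in which $\omega'=1$.

Neither change can be absorbed in the remainder. Let $h=l\ge0$ be non-zero and
supported in $\{\omega>e_1\}$. By Theorem~\ref{thm:main}, as $g\to0$,
\begin{align*}
\frac{T(h,h)}{g^2}\to-4\pi i\int\dd r\,\frac{e_1G(r)}{\omega(r)^2-e_1^2},
\qquad
\frac{T_P'(h,h)}{g^2}\to4\pi i\int\dd r\,\frac{r}{\omega(r)}\,
\frac{e_1G(r)}{\omega(r)^2-e_1^2},
\end{align*}
whatever constant $\Gamma_{-0}$ is used in $T_P'$. The limits differ both in sign
and in modulus.

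The sign can also be checked without Theorem~\ref{thm:main}. Since
$\norm{a_\pm(h)^*\Psi}=\norm h$, the Cauchy-Schwarz inequality gives
$\Re T(h,h)\le0$ for every $h\in\mathfrak h_0$. However,
$g^{-2}\Re T_P'(h,h)\to2\pi^2G(r_1)$, which is positive if $h>0$ on the sphere
$|k|=r_1$.
\end{remark}

For fixed $h$ and $l$, the transition matrix at order $g^2$ does not see the width
of the resonance. Indeed, the proof of Theorem~\ref{thm:main} uses only that
$\Im\Gamma_{-0}>0$. The value of $\Gamma_{-0}$ becomes relevant for wave packets
whose energy spread shrinks with $g$. The statement in \cite{bdfh} does not cover
these, as it leaves $C(h,l)$ unspecified, but the proof given there does, since it
estimates $c(t)$ uniformly in $t$. This additional information can also be
obtained by elementary means, with $g$ in place of $g^{1/3}|\log g|$.

\begin{proposition}[Uniform remainder]
\label{prop:uniform}
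For sufficiently small $g>0$ we have $|c(t)-e^{-it\mu}|\le Cg$ for all $t\ge0$,
and
\begin{align}
\label{eq:Runiform}
|R(h,l)|\le Cg^3\int_0^\infty\dd t\,|\zeta(t)|\qquad\forall h,l\in\mathfrak h_0 .
\end{align}
\end{proposition}

The proof of Theorem~\ref{thm:main} has three steps. In
Section~\ref{sec:reduction} we express $T(h,l)$ exactly in terms of $\zeta$ and
$c$. In Section~\ref{sec:time} we show that $c(t)=e^{-ite_1}+O(g^2(1+t^2))$. In
Section~\ref{sec:proof} we observe that $T_P(h,l)$ is the same expression, with
$c$ replaced by an exponential that obeys the same estimate.

\section{Technical ingredients}
\label{sec:technical}

\subsection{Reduction to the correlation function}
\label{sec:reduction}

The arguments of this subsection are standard. Lemma~\ref{lem:cook} is Cook's
method for asymptotic fields, see, e.g., \cite{hs,dg}, and
Lemma~\ref{lem:reduction} is a corrected form of the reduction in
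\cite{bdh1} and \cite[Section 4]{bdfh}. We give the proofs, since the constants
matter here.

For $v\in\mathfrak h_0$, the substitution $E=\omega(r)$, $r\,\dd r=E\,\dd E$,
gives
\begin{align}
\label{eq:energy}
\langle f,v_t\rangle=\int_m^\infty\dd E\,e^{-itE}\,\widehat v(E),\qquad
\widehat v(\omega(r)):=r\omega(r)f(r)\int\dd\Sigma\,v(r,\Sigma).
\end{align}
As $\widehat v\in C_c^\infty((m,\infty))$, this is a Schwartz function of $t$.

\begin{lemma}
\label{lem:cook}
Let $v\in\mathcal D(\omega)$ be such that $t\mapsto\langle f,v_t\rangle$ is
integrable. Then $a(v_t)\Psi\to0$ as $t\to\pm\infty$, and
\begin{align}
\label{eq:cook}
e^{itL}a(v_t)^*\Psi&=a(v)^*\Psi+ig\int_0^t\dd s\,\langle f,v_s\rangle e^{isL}u,\\
\label{eq:annihilation}
a(v)\Psi&=-ig\int_0^\infty\dd s\,\langle v_{-s},f\rangle e^{-isL}u .
\end{align}
For $v\in\mathfrak h_0$, the vector $a_\pm(v)^*\Psi$ is well-defined and equals the
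limit of \eqref{eq:cook} as $t\to\pm\infty$.
\end{lemma}
\begin{proof}
We have $\sum_j\norm{a(b_j)\Psi}^2=\langle\Psi,N\Psi\rangle<\infty$ for any
orthonormal basis $(b_j)$ of $\mathfrak h$. Hence the antilinear map
$v\mapsto a(v)\Psi$ is Hilbert-Schmidt, and thus compact. By the Riemann-Lebesgue
lemma $v_t\to0$ weakly, and so $a(v_t)\Psi\to0$.

For $\phi,\psi\in\mathcal D(H_0)$, it follows from \eqref{eq:standard} and
\eqref{eq:comm} that
\begin{align}
\label{eq:derivative}
\frac{\dd}{\dd t}\langle\phi,a_t(v)^*\psi\rangle
=ig\langle f,v_t\rangle\big\langle\phi,e^{itH}\sigma_1e^{-itH}\psi\big\rangle ,
\end{align}
because the term $a(\omega v_t)^*$ cancels against the derivative of $v_t$.
Integrating with $\psi=\Psi$ gives \eqref{eq:cook}. Integrating the complex
conjugate with $\phi=\Psi$ gives
\begin{align*}
e^{itL}a(v_t)\Psi=a(v)\Psi-ig\int_0^t\dd s\,\langle v_s,f\rangle e^{isL}u,
\end{align*}
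and $t\to-\infty$ yields \eqref{eq:annihilation}. Finally, \eqref{eq:derivative}
shows that $a_t(v)$ and $a_t(v)^*$ converge strongly on $\mathcal D(H_0)$. The
last claim follows by taking limits in
$\langle a_t(v)\phi,\Psi\rangle=\langle\phi,a_t(v)^*\Psi\rangle$.
\end{proof}

\begin{lemma}
\label{lem:reduction}
For all $h,l\in\mathfrak h_0$,
\begin{align}
\label{eq:reduction}
T(h,l)=-2\pi g^2\int_0^\infty\dd s\,\zeta(s)\big(c(s)-\overline{c(s)}\big).
\end{align}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cook} and the commutation relations,
\begin{align*}
\big\langle a_\pm(h)^*\Psi,a_\pm(l)^*\Psi\big\rangle
=\langle h,l\rangle+\lim_{t\to\pm\infty}\langle a(l_t)\Psi,a(h_t)\Psi\rangle
=\langle h,l\rangle .
\end{align*}
Shifting the time variable in the limit that defines $a_-(l)^*\Psi$ shows that
$e^{-itL}a_-(l)^*\Psi=a_-(l_t)^*\Psi$. Together with \eqref{eq:cook}, these two
facts give
\begin{align}
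\label{eq:step1}
T(h,l)=\big\langle a_+(h)^*\Psi-a_-(h)^*\Psi,\,a_-(l)^*\Psi\big\rangle
=-ig\int_\R\dd t\,\langle h_t,f\rangle\big\langle u,a_-(l_t)^*\Psi\big\rangle .
\end{align}
Let $v\in\mathfrak h_0$. Since $\sigma_1$ commutes with $a(v)$, we have
$\langle u,a(v)^*\Psi\rangle=\langle a(v)\Psi,u\rangle$. Therefore
\eqref{eq:cook} and \eqref{eq:annihilation} imply
\begin{align*}
\big\langle u,a_-(v)^*\Psi\big\rangle
&=\langle a(v)\Psi,u\rangle-ig\int_0^\infty\dd s\,\langle f,v_{-s}\rangle c(s)\\
&=-ig\int_0^\infty\dd s\,\langle f,v_{-s}\rangle\big(c(s)-\overline{c(s)}\big).
\end{align*}
We insert this, with $v=l_t$, in \eqref{eq:step1}. The double integral converges
absolutely because $|c|\le1$. By \eqref{eq:energy} and Parseval's identity, the
integral over $t$ is
\begin{align*}
\int_\R\dd t\,\langle h_t,f\rangle\langle f,l_{t-s}\rangle
=2\pi\int_m^\infty\dd E\,\overline{\widehat h(E)}\,\widehat l(E)\,e^{isE}
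=2\pi\zeta(s),
\end{align*}
where we used $\dd E=r\,\dd r/\omega(r)$. This proves \eqref{eq:reduction}.
\end{proof}

\subsection{Time evolution}
\label{sec:time}

The next lemma is the familiar short-time expansion of a survival amplitude in
terms of the first two moments of the energy. It takes the place of all resolvent
estimates.

\begin{lemma}
\label{lem:taylor}
For all $t\in\R$ we have $|c(t)-e^{-ite_1}|\le Cg^2(1+t^2)$.
\end{lemma}
\begin{proof}
Since $\sigma_1$ commutes with $H_f$ and $V$, we have
$Lu=e_1[P_1,\sigma_1]\Psi=e_1\sigma_1(1-2P_1)\Psi$. In other words,
\begin{align}
\label{eq:w}
w:=(L-e_1)u=-2e_1\sigma_1P_1\Psi .
\end{align}
Hence $|\langle u,w\rangle|=2e_1\norm{P_1\Psi}^2$ and
$\norm w^2=4e_1^2\norm{P_1\Psi}^2$, and both are $O(g^2)$ by \eqref{eq:gs}. The
spectral theorem and the inequality $|e^{-ix}-1+ix|\le x^2/2$ give
\begin{align*}
\big|\big\langle u,e^{-it(L-e_1)}u\big\rangle-1\big|
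\le|t|\,|\langle u,w\rangle|+\tfrac12t^2\norm w^2 ,
\end{align*}
which proves the claim.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c_P(t):=\norm{\Psi_{\lambda_0}}^{-2}e^{-it\mu}$. As $\Im\mu<0$, we have
\begin{align*}
\int_0^\infty\dd t\,e^{it\omega}\big(e^{-it\mu}-e^{it\overline\mu}\big)
=\frac{i}{\omega-\mu}-\frac{i}{\omega+\overline\mu}
=\frac{2i\Re\mu}{(\omega-\mu)(\omega+\overline\mu)} .
\end{align*}
By Fubini's theorem, $T_P(h,l)$ is therefore the right-hand side of
\eqref{eq:reduction} with $c_P$ in place of $c$. Subtracting, we find
\begin{align}
\label{eq:difference}
|R(h,l)|\le4\pi g^2\int_0^\infty\dd t\,|\zeta(t)|\,|c(t)-c_P(t)| .
\end{align}
For $t\ge0$ we have $|e^{-it\mu}-e^{-ite_1}|\le t|\mu-e_1|$, again because
$\Im\mu<0$. Thus \eqref{eq:gs} gives $|c_P(t)-e^{-ite_1}|\le Cg^2(1+t)$. By
Lemma~\ref{lem:taylor}, $|c(t)-c_P(t)|\le Cg^2(1+t^2)$, and \eqref{eq:R} follows
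from \eqref{eq:difference}.
\end{proof}

\begin{remark}[Other form factors]
The theorem in \cite{bdfh} is stated for the form factor \eqref{eq:f}, with the
comment that it suffices to have a radial $f$ with $f(r_1)>0$ and
$f,Df,D^2f\in\mathfrak h$, where $D$ generates dilations. The proof above covers
every real $f$ of this kind. Such an $f$ is locally in the Sobolev space $H^2$ on
$(0,\infty)$, so that $\Gamma_{-0}$ exists, and $\widehat h$, $\widehat l$ and
their product are compactly supported $H^2$ functions. By the Cauchy-Schwarz
inequality, $\langle f,h_t\rangle$, $\langle f,l_t\rangle$ and $(1+|t|)\zeta(t)$
are integrable. Replacing Lemma~\ref{lem:taylor} by
$|c(t)-e^{-ite_1}|\le|t|\norm w$, we get $|R(h,l)|\le C(h,l,f)\,g^3$.
\end{remark}

\section{Resonance and uniform decay}
\label{sec:uniform}

Here we prove Proposition~\ref{prop:uniform}. We derive a Volterra equation for
$c$ and remove its memory. This scheme is due to Weisskopf and Wigner \cite{ww},
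and was made rigorous in the weak coupling limit by Davies \cite{davies}. For
other approaches to the decay of a two-level atom, see \cite{king} and, in the
rotating-wave approximation, \cite{ap}. We set
\begin{align*}
q:=\frac{f}{\omega+e_1},\qquad p:=2e_1q,\qquad
\kappa(t):=e^{ite_1}\langle f,p_t\rangle ,
\end{align*}
and we identify one-boson wave functions with vectors in Fock space.

\begin{lemma}
\label{lem:kernel}
With $w$ as in \eqref{eq:w} and $\chi:=\varphi_1\otimes a(p)^*a(q)^*\Omega$, we have
\begin{gather}
\label{eq:wexp}
w=g\,a(p)^*\Psi+g^2\chi+O(g^3),\\
\label{eq:kappa}
|\kappa(t)|\le C(1+|t|)^{-3/2},\qquad
g^2\int_0^\infty\dd t\,\kappa(t)=i(\mu-e_1)+O(g^3).
\end{gather}
\end{lemma}
\begin{proof}
The perturbation series
\begin{align*}
\Psi_{\lambda_0}=-\frac1{2\pi i}\sum_{n\ge0}\oint_{|z|=m/2}\dd z\,
(H_0-z)^{-1}\big(-gV(H_0-z)^{-1}\big)^n\Phi_0
\end{align*}
converges in the graph norm of $H_0$. Its term with $n=1$ is
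$-g\,\varphi_1\otimes q$. Its even terms are annihilated by $P_1$, since each $V$
flips the spin. Consequently, in that norm,
\begin{align}
\label{eq:gs2}
\Psi=\Phi_0-g\,\varphi_1\otimes q+O(g^2),\qquad
P_1\Psi=-g\,\varphi_1\otimes q+O(g^3).
\end{align}
The second identity and \eqref{eq:w} give $w=g\,a(p)^*\Phi_0+O(g^3)$. Eliminating
$\Phi_0$ by the first, and using \eqref{eq:standard}, we obtain \eqref{eq:wexp}.
Moreover, $\lambda_0\langle\Phi_0,\Psi\rangle=g\langle V\Phi_0,\Psi\rangle$ and
\eqref{eq:gs2} imply $\lambda_0=-g^2\langle f,q\rangle+O(g^3)$.

As in \eqref{eq:energy}, we can write
$\langle f,p_t\rangle=\int_m^\infty\dd E\,\sqrt{E-m}\,\beta(E)e^{-itE}$, where
$\beta$ is smooth on $[m,\infty)$ and decays rapidly with all its derivatives. For
$|t|\ge1$ we integrate by parts once, split the integral at $E=m+1/|t|$, and
integrate by parts once more in the unbounded piece. Each resulting term is
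$O(|t|^{-3/2})$, which is the bound in \eqref{eq:kappa}. Finally, since
$p=f-(\omega-e_1)q$, dominated convergence gives
\begin{align*}
\int_0^\infty\dd t\,\kappa(t)
=-i\lim_{\epsilon\downarrow0}\int\dd^3k\,\frac{f(k)p(k)}{\omega(k)-e_1-i\epsilon}
=-i\big(\Gamma_{-0}-\langle f,q\rangle\big).
\end{align*}
Comparing with \eqref{eq:Gamma} and the expansion of $\lambda_0$ completes the
proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Let $M:=L-e_1$ and $b(t):=\langle u,e^{-itM}u\rangle=e^{ite_1}c(t)$. Then
$b'(t)=-i\langle w,e^{-itM}u\rangle$, and we insert \eqref{eq:wexp}. All estimates
below are uniform in $t\ge0$.

We begin with the contribution of $\chi$. On two-boson states $H_f\ge2m$, so that
$\eta:=H_f^{-1}\chi$ is a well-defined vector in $\mathcal D(H_0)$, independent of
$g$. It satisfies $M\eta=\chi+(gV-\lambda_0)\eta=\chi+O(g)$. Since $Mu=w=O(g)$,
\begin{align*}
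\langle\chi,e^{-itM}u\rangle=\langle\eta,e^{-itM}w\rangle+O(g)=O(g).
\end{align*}
Next, we apply \eqref{eq:cook} with $v=p_{-t}$ and take the inner product with
$u$. As $f$ and $p$ are real, this gives
\begin{align*}
\big\langle a(p)^*\Psi,e^{-itM}u\big\rangle
=e^{ite_1}\langle u,a(p_{-t})\Psi\rangle-ig\int_0^t\dd s\,\kappa(s)b(t-s).
\end{align*}
By \eqref{eq:annihilation} and \eqref{eq:kappa}, we have
$\norm{a(p_{-t})\Psi}\le g\int_t^\infty\dd s\,|\kappa(s)|\le Cg(1+t)^{-1/2}$.
Altogether,
\begin{align}
\label{eq:volterra}
b'(t)=-g^2\int_0^t\dd s\,\kappa(s)b(t-s)+O\big(g^3+g^2(1+t)^{-1/2}\big).
\end{align}
Since $|b|\le1$, this shows first that $|b'|\le Cg^2$. Hence replacing $b(t-s)$ by
$b(t)$ changes the integral in \eqref{eq:volterra} by at most
\begin{align*}
C\int_0^\infty\dd s\,s^{-3/2}\min\{g^2s,1\}\le Cg .
\end{align*}
Extending the integral to $[0,\infty)$ then changes it by $O((1+t)^{-1/2})$. With
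\eqref{eq:kappa} we arrive at
\begin{align*}
\big|b'(t)+i(\mu-e_1)b(t)\big|\le C\big(g^3+g^2(1+t)^{-1/2}\big),\qquad b(0)=1 .
\end{align*}
Variation of constants now yields
\begin{align*}
|c(t)-e^{-it\mu}|\le C\int_0^t\dd s\,e^{-g^2(t-s)\Im\Gamma_{-0}}
\big(g^3+g^2s^{-1/2}\big)\le Cg .
\end{align*}
In the last step we used that $g^2s^{-1/2}$ has integral $2g$ over $[0,g^{-2}]$
and is at most $g^3$ for $s\ge g^{-2}$. The bound \eqref{eq:Runiform} follows from
\eqref{eq:difference} and \eqref{eq:gs}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ap}
T.~Al-Qaiwani and S.~Petrat, \emph{On the emergence of exponential decay from
discrete spectra for Friedrichs Hamiltonians}, arXiv:2607.29485 (2026).

\bibitem{bfp}
V.~Bach, J.~Fr\"ohlich, and A.~Pizzo, \emph{An infrared-finite algorithm for
Rayleigh scattering amplitudes, and Bohr's frequency condition}, Commun. Math.
Phys. \textbf{274} (2007), 457--486.

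\bibitem{bdfh}
M.~Ballesteros, D.-A.~Deckert, J.~Faupin, and F.~H\"anle, \emph{One-boson
scattering processes in the massive Spin-Boson model}, J. Math. Anal. Appl.
\textbf{489} (2020), 124094; arXiv:1810.09135.

\bibitem{bdh1}
M.~Ballesteros, D.-A.~Deckert, and F.~H\"anle, \emph{Relation between the
resonance and the scattering matrix in the massless Spin-Boson model}, Commun.
Math. Phys. \textbf{370} (2019), 249--290.

\bibitem{bdh2}
M.~Ballesteros, D.-A.~Deckert, and F.~H\"anle, \emph{One-boson scattering
processes in the massless Spin-Boson model -- a non-perturbative formula},
arXiv:1907.03013 (2019).

\bibitem{davies}
E.~B.~Davies, \emph{Markovian master equations}, Commun. Math. Phys. \textbf{39}
(1974), 91--110.

\bibitem{dg}
J.~Derezi\'nski and C.~G\'erard, \emph{Asymptotic completeness in quantum field
theory. Massive Pauli-Fierz Hamiltonians}, Rev. Math. Phys. \textbf{11} (1999),
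383--450.

\bibitem{hs}
M.~H\"ubner and H.~Spohn, \emph{Radiative decay: nonperturbative approaches},
Rev. Math. Phys. \textbf{7} (1995), 363--387.

\bibitem{king}
C.~King, \emph{Resonant decay of a two state atom interacting with a massless
non-relativistic quantised scalar field}, Commun. Math. Phys. \textbf{165}
(1994), 569--594.

\bibitem{rs4}
M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis
of Operators}, Academic Press, 1978.

\bibitem{simon}
B.~Simon, \emph{Resonances in $n$-body quantum systems with dilatation analytic
potentials and the foundations of time-dependent perturbation theory}, Ann. of
Math. \textbf{97} (1973), 247--274.

\bibitem{ww}
V.~Weisskopf and E.~Wigner, \emph{Berechnung der nat\"urlichen Linienbreite auf
Grund der Diracschen Lichttheorie}, Z. Phys. \textbf{63} (1930), 54--73.

\end{thebibliography}
\end{document}
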